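\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ft}{\mathfrak t}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\epsilon}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
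\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Mat}{\operatorname{Mat}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\begin{document}
\title{Small modules of reductive Lie algebras\\ in bad characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Humphreys' conjecture on small modules for all connected reductive groups $G$ in every non-special characteristic $p$, bad primes included: each reduced enveloping algebra $U_\chi(\g)$ has a module of dimension $p^{\frac12\dim G\chi}$.
\end{abstract}

\section{Introduction}
We construct small modules for the Lie algebra $\g$ of a connected reductive group $G$ over an algebraically closed field of characteristic $p>0$. For $\chi\in\g^*$, let $U_\chi(\g)$ be the quotient of $U(\g)$ by the relations $x^p-x^{[p]}=\chi(x)^p$, and put $d(\chi)=\frac12\dim G\chi$. A $U_\chi(\g)$-module is called small if its dimension is $p^{d(\chi)}$. We prove in Theorem \ref{main} that small modules exist for all $\chi$, provided $p$ is \emph{non-special}. This means that $G$ has no factor of type $B_l$, $C_l$ ($l\geqslant2$) or $F_4$ if $p=2$, and no factor of type $G_2$ if $p=3$. The isogeny type is arbitrary, and for simply laced groups there is no condition on $p$ at all.

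The existence of small modules is a question of Kac, Humphreys and Premet from the 1990s, usually called Humphreys' conjecture, \cite{Hu}. It has been studied under the standard hypotheses: $p$ is good, the derived group is simply connected, and $\g$ has a non-degenerate invariant form. In that setting $p^{d(\chi)}$ divides the dimension of every $U_\chi(\g)$-module, \cite{P1}. Premet showed that a one-dimensional representation of a complex finite $W$-algebra yields small modules for large $p$, \cite{P4}. Such representations were found in \cite{Lo,GRU,P5}. Premet and Topley then proved the conjecture under the standard hypotheses, \cite{PT}; see also \cite{GTW}. To our knowledge, that is the most general result so far. It leaves out type $D$ at $p=2$, types $E_6$, $E_7$ at $p=2,3$, type $E_8$ at $p=2,3,5$, type $F_4$ at $p=3$, and type $G_2$ at $p=2$. All these cases are covered here.

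The first difficulty in bad characteristic is that the centralizer $H$ of a semisimple element $\xi\in\g^*$ need not be a Levi subgroup. For instance, $H$ can have type $A_4\times A_4$ in $E_8$ if $p=5$, or be a product of any number of even orthogonal groups in $SO(2l)$ if $p=2$. The usual reduction to nilpotent $\chi$ by parabolic induction, \cite{FP}, is then unavailable. Secondly, there are nilpotent orbits which do not come from characteristic zero, and many of those which do are inseparable.

The proof goes as follows. We replace $U(\g)$ with the algebra $A_\la$ of global twisted differential operators on the flag variety $\B$, \cite{BMR}. The flag variety of $H$ is embedded in $\B$ whether or not $H$ is a Levi subgroup. We take the transfer bimodule of this embedding, cut it by a part of the $p$-centre, and let the twist go to infinity along $\xi$. Weights with a pole in the deformation parameter are a standard device in the quantization of semisimple orbits; for non-Levi stabilizers they appear in \cite{Mu}, in the setting of quantum groups. In the limit our bimodule becomes free, and a vanishing theorem shows that it remains free under deformation. This turns modules for $H$ into modules for $G$ of the required dimension.

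Non-Levi centralizers also give additional families of orbits of constant dimension, cf. \cite{Sp}. They remove the second difficulty, because every nilpotent orbit that is inseparable or new in characteristic $p$ is a limit of a family of non-nilpotent orbits. For the remaining orbits, which we call rigid, we use a $W$-algebra over a ring of mixed characteristic. Its one-dimensional representations turn out to be integral: a pole would produce a deformation of the orbit. This step is close in spirit to the relation between $W$-algebras and sheets found in \cite{P4}.

We rely on three results of classification type: Lusztig's description of the Springer representations in all characteristics, \cite{L1}, the infinitesimal characters attached to rigid orbits in \cite{LMM,MM}, and the existence of one-dimensional representations of complex $W$-algebras. We do not treat the special primes. Nor do we assert that small modules are simple, which is false already for $SL(2)$ at $p=2$.

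\section{Coadjoint orbits}\label{secOrb}
From now on, $k$ is an algebraically closed field of non-special characteristic $p$. Fix a maximal torus and a Borel subgroup $T\subset B\subset G$, and write $\fb=\ft\oplus\n$. Let $X$ be the character group of $T$, $\Phi$ the root system, $\Phi^+$ the roots of $B$, and $W$ the Weyl group. The root and weight lattices of $\Phi$ are $Q\subset P$. We denote by $e_\al,h_\al$ the Chevalley generators, and by $G_{sc}$ the simply connected cover of the derived group. The space $\ft^*=X\otimes k$ is embedded in $\g^*$ as the annihilator of all $e_\al$. A point $y\in\B=G/B$ determines a Borel subalgebra $\fb_y$ and the corresponding conjugate $\n_y$ of $\n$.

Normalize the invariant form on the Chevalley lattice of $\g_{sc}$ so that $(e_\al,e_{-\al})=1$ for long roots. As $p$ is non-special, all $(e_\al,e_{-\al})$ are invertible in $k$. This gives equivariant isomorphisms
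\begin{equation}\label{dual}
\n\simeq(\g/\fb)^*,\qquad \g_{sc}^*\simeq\g_{ad}.
\end{equation}
In particular, $\B_\chi=\{y\in\B:\chi(\n_y)=0\}$ is non-empty for each $\chi\in\g^*$, since every element of $\g_{ad}$ lies in a Borel subalgebra.

We call $\chi$ nilpotent if it vanishes on some $\fb_y$. Nilpotent elements form a closed cone. By the Borel fixed point theorem, its only $T$-fixed point is zero. Since $T$ contracts $\zeta+\fb^\perp$ to $\zeta\in\ft^*$, this affine space has no nilpotent elements unless $\zeta=0$. It follows that restriction to $\g_{sc}$ is bijective on nilpotent elements. We identify them in this way.

For $\xi\in\ft^*$ put $\Phi_\xi=\{\al\in\Phi:\xi(h_\al)=0\}$. The map $\al\mapsto\xi(h_\al)/(e_\al,e_{-\al})$ extends to a homomorphism $Q\to k$, and $\Phi_\xi$ is the set of roots in its kernel. If $G=G_{sc}$, all homomorphisms $Q\to k$ arise this way. Let $H=H_\xi\supset T$ be the connected reductive subgroup with the root system $\Phi_\xi$; the prime $p$ is non-special for it. There is an $H$-stable decomposition
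$$
\g=\h\oplus\m,\qquad \m=\bigoplus_{\al\notin\Phi_\xi}ke_\al,\qquad\dim\m=2n.
$$
We identify $\h^*$ with $\m^\perp$. The element $\xi$ is $H$-invariant, and the form $\xi([x,y])$ is non-degenerate on $\m$. We also use the notation
$$
Y=HB/B\subset\B,\qquad \fc=\{\zeta\in\ft^*:\Phi_\zeta\supset\Phi_\xi\},\qquad \rho_\m=\frac12\sum_{\al\in\Phi^+\setminus\Phi_\xi}\al .
$$
Thus $Y$ is the flag variety of $H$. For $\eta\in\h^*$ we write $d_H(\eta)=\frac12\dim H\eta$. The following Jordan decomposition is essentially that of \cite{KW}.

\begin{lemma}\label{jordan}
Every element of $\g^*$ is conjugate to a sum $\xi+\eta$ with $\xi\in\ft^*$ and nilpotent $\eta\in\h_\xi^*$. For any such sum, $d(\xi+\eta)=n+d_H(\eta)$.
\end{lemma}
\begin{proof}
First conjugate the element into $\xi+\fb^\perp$ for some $\xi\in\ft^*$. The root subgroup of $\al\in\Phi^+\setminus\Phi_\xi$ changes its value on $e_{-\al}$ by an arbitrary amount. It does not affect the values on the other $e_{-\beta}$ with $\mathrm{ht}\,\beta\leqslant\mathrm{ht}\,\al$. By induction on height, we can make the element vanish on $\m$.

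The determinant of the form $\chi([x,y])$ on $\m$ is an $H$-invariant function of $\chi\in\h^*$. It is non-zero at $\xi$, hence at $\xi+\eta$. Therefore the equivariant map $G\times_H\h^*\to\g^*$ is \'etale at $[1,\xi+\eta]$ and preserves the dimension of this orbit.
\end{proof}

Let $\eta\in\g^*$ be nilpotent and $b=\dim\B_\eta$. Denote by $\Oc(\la)$ the line bundle on $\B$ whose fibre at the base point has weight $\la$. Let $\sigma(\eta)$ be the $\mathbb Q$-span of the polynomials $\la\mapsto c_1(\Oc(\la))^b\cdot[C]$, where $C$ runs over the $b$-dimensional components of $\B_\eta$. Through (\ref{dual}), the Springer theory of $\g_{ad}$ gives the following facts, see \cite[2.2--2.3]{L1} and \cite{HS,X}. There are finitely many nilpotent orbits, and $d(\eta)=\dim\B-b$. The $W$-module $\sigma(\eta)$ is irreducible and determines the orbit of $\eta$. It occurs once in the polynomials of degree $b$, and does not occur in lower degrees. We call it the Springer representation of $\eta$, and use the same terminology in characteristic zero. For a Springer representation $\sigma'$ of a subsystem, the truncated induction $j\sigma'$ is the $W$-module of polynomials generated by $\sigma'$, \cite{LS}.

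\begin{lemma}\label{limit}
Let $H=H_\xi$ and let $\eta'\in\h^*$ be nilpotent.
\begin{enumerate}
\item[a)] If a nilpotent $\eta$ lies in the closure of $G(\fc+k\eta')$ and $d(\eta)=n+d_H(\eta')$, then $\sigma(\eta)=j\sigma(\eta')$.
\item[b)] Let $\zeta\colon\mathbb A^1\to\fc$ be a morphism such that $\zeta(0)=0$ and $\Phi_{\zeta(s)}=\Phi_\xi$ for generic $s$. Then the closure of $\{(g(\zeta(s)+\eta'),s):g\in G,\ s\in k\}$ contains a point $(\eta,0)$ with $\eta$ nilpotent and $\sigma(\eta)=j\sigma(\eta')$.
\end{enumerate}
In particular, $j\sigma(\eta')$ is a Springer representation for $\g^*$.
\end{lemma}
\begin{proof}
a) We have $\dim Y_{\eta'}=\dim\B_\eta$, and $Y_{\eta'}\subset\B_\chi$ for all $\chi\in\fc+k\eta'$. Take a top-dimensional component $C$ of $Y_{\eta'}$ and the connected component of the Hilbert scheme of $\B$ through $C$. The latter is projective and $G$-stable. So the set of $\chi$ for which $\B_\chi$ contains one of its members is closed and $G$-stable, and it contains $\eta$. Hence the polynomial of $C$ belongs to $\sigma(\eta)$. Now use the irreducibility of $\sigma(\eta)$.

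b) Put $d=n+d_H(\eta')$. By Lemma \ref{jordan}, the closure is irreducible of dimension $2d+1$. It lies in the closed set $\{(\chi,s):\chi\in G(\zeta(s)+\fb^\perp)\}$. Its fibre over $s=0$ is therefore a non-empty $G$-variety of dimension $2d$ consisting of nilpotent elements. It has finitely many orbits, so one of them has dimension $2d$, and a) applies.
\end{proof}

The next lemma will let us keep all twists in the root lattice. That is necessary because the derived group of $H$ may fail to be simply connected even for $G=G_{sc}$.

\begin{lemma}\label{parity}
There is $\mu\in Q$ such that $\langle\mu,\beta^\vee\rangle\equiv\langle\rho_\m,\beta^\vee\rangle\bmod p$ for all $\beta\in\Phi_\xi$.
\end{lemma}
\begin{proof}
The numbers $\langle\rho_\m,\beta^\vee\rangle$ are integers, as $\rho_\m$ is the difference of the half-sums of positive roots of $G$ and $H$. For odd $p$ take $\mu=(p+1)\rho_\m$.

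Let $p=2$. Then $\Phi_\xi$ is reached from $\Phi$ in several steps, each passing to the even part of a $\Z/2$-grading. The weight $\rho_\m$ is the sum of the analogous weights over the steps. So it is enough to consider one non-trivial grading of an irreducible system, which is simply laced or $G_2$. A change of positive system changes $\rho_\m$ by an element of $Q$. By the theorem of Borel and de Siebenthal, we may assume that exactly one simple root is odd, and that its coefficient in the highest root $\theta$ is $1$ or $2$. Then $\rho_\m$ is orthogonal to all even simple roots. If the coefficient is $1$, take $\mu=0$.

Otherwise, a base of the even subsystem consists of the even simple roots and $-\theta$. We have $\langle\rho_\m,\theta^\vee\rangle=h^\vee-h_1^\vee$, where $h^\vee$ and $h_1^\vee$ are the dual Coxeter numbers of $\Phi$ and of the even component containing $\theta$. The possible pairs are
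$$
D_l\supset D_aD_{l-a},\quad E_6\supset A_1A_5,\quad E_7\supset A_7,\ A_1D_6,\quad E_8\supset D_8,\ A_1E_7,\quad G_2\supset A_1A_1 ,
$$
with $2\leqslant a\leqslant l-2$. All dual Coxeter numbers here are even, and again $\mu=0$ will do.
\end{proof}

\section{Algebra $A_\la$}
We recall twisted differential operators without divided powers, \cite{BB,BMR}. The group $G$ and the variety $\B$ are defined over $\Z$. Let $\Lambda$ be a commutative ring and $\la\in X\otimes\Lambda$. Over $\Lambda$, the sheaf $\D_\la$ is the quotient of the smash product $\Oc_\B\otimes U(\g)$ by the relations $x=\la(x)$, where $x$ runs over local sections of the bundle $y\mapsto\fb_y$. It is filtered, with $\gr\D_\la=\Oc_{T^*\B}$. We put
$$
A_\la=\Gamma(\B,\D_\la).
$$
This algebra carries an action of $G$ and an equivariant homomorphism from $U(\g)$. If $\zeta$ vanishes on all coroots, then $x\mapsto x+\zeta(x)$, $x\in\g$, defines an isomorphism $\D_{\la+\zeta}\to\D_\la$. The sheaf $\D_\la$ is the same as for $G_{sc}$ and the image of $\la$ in $P\otimes\Lambda$. For $\mu\in P$ we have $\Oc(\mu)\otimes\D_\la\otimes\Oc(-\mu)=\D_{\la+\mu}$.

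In characteristic $p$, the elements $z_x=x^p-x^{[p]}$ depend on $x\in\g$ $p$-linearly and generate the $p$-centre $Z\subset U(\g)$. They are central in $\D_\la$. For $x\in\g_{sc}$ they are preserved by the twist with $\Oc(\mu)$. An $A_\la$-module has $p$-character $\chi$ if each $z_x$ acts by $\chi(x)^p$. It is called \emph{small} if, moreover, its dimension is $p^{d(\chi)}$. Define $\wp\colon\ft^*\to\ft^*$ by
$$
\wp(\la)(x)^p=\la(x)^p-\la(x^{[p]}).
$$
In a basis of $X$, this is the map $a\mapsto a-a^{1/p}$ on each coordinate. For $\la\in\ft^*$, the fibre of $\D_\la$ at $y$ is the right Verma module $k_\la\otimes_{U(\fb_y)}U(\g)$. Hence all $p$-characters of $A_\la$-modules lie in $G(\wp(\la)+\fb^\perp)$. If $\Lambda$ is a finitely generated $k$-algebra, then $\D_\la$ is coherent over $\Oc_\B^p\otimes Z\otimes\Lambda$, so $A_\la$ is finite over $Z\otimes\Lambda$.

Let $R$ be a complete discrete valuation ring of characteristic zero with residue field $k$ and fraction field $K$. In good characteristic, the following vanishing theorem is contained in \cite{KLT}. We prove it by a Koszul resolution.

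\begin{propn}\label{vanish}
For all $i>0$, $H^i(T^*\B,\Oc)=0$. Consequently, if $\Lambda$ is a $k$-algebra or $\Lambda=R$, then $H^i(\B,\D_\la)=0$ for $i>0$, and $A_\la$ commutes with specializations $\Lambda\to k$.
\end{propn}
\begin{proof}
Consider $\tilde\g=G\times_B\n^\perp\subset\B\times\g^*$. By (\ref{dual}), the Koszul resolution of its structure sheaf has the terms $\Omega_\B^j\otimes\Sym(\g)$. In every characteristic, $H^i(\B,\Omega^j)=0$ for $i\neq j$, \cite[II.6.18]{Ja}. The hypercohomology spectral sequence is thus concentrated in total degree zero. So $\Oc_{\tilde\g}$ has no higher cohomology, and $C=\Gamma(\tilde\g,\Oc)$ is a finite free $\Sym(\g)$-module. In particular, $C$ is a graded Cohen--Macaulay algebra of dimension $\dim\g$.

A basis $t_1,\ldots,t_r$ of $\ft$ gives a regular sequence of functions on $\tilde\g$ which cuts out $T^*\B$. Therefore $H^*(T^*\B,\Oc)$ is computed by the Koszul complex of $C$ on $t_1,\ldots,t_r$. That complex lives in non-positive cohomological degrees, which proves the first assertion.

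Thus all symmetric powers of the tangent bundle of $\B$ are acyclic over $k$. By cohomology and base change they are acyclic over $R$, and their global sections commute with specialization. The rest follows from the filtration of $\D_\la$.
\end{proof}

We shall pass to limits by means of a standard fact.

\begin{lemma}\label{closed}
Let $A$ be a $k$-algebra which is finite over a finitely generated central subalgebra $C$, and fix $m\geqslant1$. The points $z\in\Spec C$ such that $A\otimes_C\Omega$ has an $m$-dimensional module, for some extension $\Omega$ of the residue field of $z$, form a closed set. At its closed points one can take $\Omega=k$.
\end{lemma}
\begin{proof}
This set is the image of the scheme of $m$-dimensional representations of $A$ over $C$. That scheme has finite type, which gives constructibility and the last assertion. Let $z'$ be a specialization of $z$, and choose a valuation ring $V\subset\Omega$ centred at $z'$. A basis of the module generates an $A\otimes_CV$-submodule which is finite and torsion-free over $V$, hence free of rank $m$. Its reduction is a module over $z'$.
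\end{proof}

\section{Induction from non-Levi centralizers}
Fix $\xi\in\ft^*$ and keep the notation $H,\m,n,Y,\rho_\m$ of Section \ref{secOrb}. The sheaves and algebras attached to $Y$ will be marked with the superscript $Y$. Take $\la\in X$ and put
$$
\la'=\la+(p-1)\rho_\m,
$$
regarded as a weight of $H_{sc}$. Our aim is to pass from $A^Y_{\la'}$-modules to $A_{\la+c\xi}$-modules, $c\in k$.

We work over $\Lambda=k[\eps^{\pm1}]$ and set $t=\eps^{-2}$. Consider the sheaves
$$
\Tc=\Oc_Y\otimes_{\Oc_\B}\D_{\la+t\xi},\qquad \Nc=\Tc\Big/\sum_{x\in\m}\Tc z_x .
$$
They are $H$-equivariant right $\D_{\la+t\xi}$-modules generated by the class $v$ of $1$. As $\h$ is tangent to $Y$, they carry a commuting left action of $\D^Y_{\la+t\xi}\simeq\D^Y_\la\otimes\Lambda$. Introduce the elements
$$
\bar x=x-t\xi(x),\quad x\in\h,\qquad\qquad \bar x=\eps x,\quad x\in\m,
$$
of $U(\g)\otimes\Lambda$. For $x\in\h$, the action of $\D_\la^Y$ is determined by $x\cdot v=v\bar x$. If $x\in\h$, then $[\bar x,\bar y]=\overline{[x,y]}$, while
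\begin{equation}\label{bracket}
[\bar x,\bar y]=\xi([x,y])+\eps\,\overline{[x,y]_\m}+\eps^2\,\overline{[x,y]_\h},\qquad x,y\in\m .
\end{equation}
Let $U_\eps$ be the $k[\eps]$-algebra generated by all $\bar x$, and put $\Nc_\eps=\Oc_YvU_\eps\subset\Nc$. This is an $H$-stable $\D^Y_\la[\eps]$-submodule, and $\Nc_\eps[\eps^{-1}]=\Nc$. Let $f_1,\ldots,f_n$ be the negative root vectors in $\m$, and let $Y_0\subset Y$ be the open cell through the base point.

\begin{lemma}\label{basis}
Over $Y_0$, the $\D_\la^Y[\eps]$-module $\Nc_\eps$ is free on the monomials $v\bar f_1^{a_1}\cdots\bar f_n^{a_n}$ with $0\leqslant a_i<p$.
\end{lemma}
\begin{proof}
By the Poincar\'e--Birkhoff--Witt theorem, $\Tc$ is free over $\D^Y_\la\otimes\Lambda$ on these monomials with unrestricted exponents. For $y\in Y_0$ the span of the $f_i$ is complementary to $\m\cap\n_y$ in $\m$. So every $x\in\m$ can be written as $x_+(y)+\sum c_i(y)f_i$ with $x_+(y)\in\n_y$ and regular functions $c_i$. Computing in the fibres of $\Tc$, we find
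\begin{equation}\label{straighten}
vx=\sum c_i\,vf_i,\qquad vz_x=\sum c_i^p\,vf_i^p .
\end{equation}
Hence $\Nc$ is the quotient of $\Tc$ by the central elements $f_i^p$, and it is free on the stated monomials.

They also span $\Nc_\eps$. Indeed, $\Nc_\eps$ is spanned over $\D^Y_\la[\eps]$ by the words $v\bar x_1\cdots\bar x_j$ in root vectors of $\m$. By (\ref{bracket}), the letters can be reordered modulo shorter words. A positive root vector moved next to $v$ is eliminated by (\ref{straighten}).
\end{proof}

\begin{lemma}\label{free}
There is an isomorphism of $\D^Y_\la$-modules $\Nc_\eps/\eps\Nc_\eps\simeq(\D^Y_\la\otimes_{\Oc_Y}\Lc)^{\oplus p^n}$, where $\Lc=\Oc_Y((1-p)\rho_\m)$.
\end{lemma}
\begin{proof}
Modulo $\eps$, the operators $\bar x$, $x\in\m$, satisfy $[\bar x,\bar y]=\xi([x,y])$ and $\bar e_\al^{\,p}=0$. These relations define a tensor product $C$ of $n$ reduced Weyl algebras, so $C\simeq\Mat_{p^n}(k)$. Consider the $H$-equivariant subsheaf $\E=\Oc_YvC$ of $\Nc_\eps/\eps\Nc_\eps$. By (\ref{straighten}), the monomials of Lemma \ref{basis} form its $\Oc$-basis over $Y_0$. Therefore $\E$ is a vector bundle of rank $p^n$, and $\Nc_\eps/\eps\Nc_\eps=\D^Y_\la\otimes\E$.

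The constant matrix algebra $C$ acts on $\E$. Its matrix units give $\E\simeq\Lc^{\oplus p^n}$ for some line bundle $\Lc$. The weights of $\E$ at the base point add up to $-p^n(p-1)\rho_\m$. This determines $\Lc$, as the Picard group of $Y$ has no torsion.
\end{proof}

\begin{propn}\label{induction}
Let $\eta\in\h^*$ be nilpotent, and let $E$ be a finite-dimensional $A^Y_{\la'}$-module whose $p$-character for $H_{sc}$ is $\eta$. Then, for every $c\in k$, the algebra $A_{\la+c\xi}$ has a module of dimension $p^n\dim E$ with $p$-character $\wp(c\xi)+\eta$.
\end{propn}
\begin{proof}
The sheaf $\Pc=\Lc^{-1}\otimes\Nc_\eps$ is a left $\D^Y_{\la'}[\eps]$-module without $\eps$-torsion. By Lemma \ref{free}, $\Pc/\eps\Pc$ is globally free of rank $p^n$ over $\D^Y_{\la'}$. By Proposition \ref{vanish}, its basis lifts successively to global sections of all $\Pc/\eps^j\Pc$, and the lifts are again bases. So
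$$
\hat P=\varprojlim\Gamma(Y,\Pc/\eps^j\Pc)
$$
is a free left $A^Y_{\la'}[\![\eps]\!]$-module of rank $p^n$.

Let $A$ be the algebra $A_{\la+t\xi}$ formed over $k[t]$. It acts on $\Pc[\eps^{-1}]$ on the right, by $\D^Y_{\la'}\otimes\Lambda$-endomorphisms. Since $\Pc$ is coherent, each element of $A$ preserves $\Pc$ after multiplication by a power of $\eps$. Thus $A$ acts on $\hat P[\eps^{-1}]$, and we get a $k[t]$-algebra homomorphism
$$
A\longrightarrow\Mat_{p^n}\bigl(A^Y_{\la'}(\!(\eps)\!)\bigr).
$$
It makes $E(\!(\eps)\!)^{\oplus p^n}$ an $A$-module of dimension $p^n\dim E$ over the field $k(\!(\eps)\!)$.

We compute the action of $Z$, assuming as we may that $E$ is semisimple. For $x\in\m$, the element $z_x$ acts by zero. For $x\in\h$, it is central, so its right action on $\Nc$ agrees with the left action of
$$
z_x+t^p\xi(x)^p-t\xi(x^{[p]})\in\D^Y_\la\otimes\Lambda .
$$
Twisting by $\Lc$ identifies the centres of $\D^Y_\la$ and $\D^Y_{\la'}$. In this way the $p$-centre of $U(\h)$ acts on each simple summand of $E$ by a point of $\h^*$. That point is nilpotent because $\wp(\la)=0$, and it agrees with $\eta$ on $\h_{sc}$. Hence it is $\eta$.

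We have obtained a module over the generic point of the curve $c\mapsto(\wp(c\xi)+\eta,c)$ in $\Spec Z[t]$. By Lemma \ref{closed}, there is a module of the same dimension over every point of this curve. Finally, $A/(t-c)A=A_{\la+c\xi}$ by Proposition \ref{vanish}.
\end{proof}

\section{Rigid nilpotent orbits}\label{secRigid}
In this section and the next, $G$ is simple and simply connected.

\begin{definition}
A nilpotent $\eta\in\g^*$ is \emph{induced} from a nilpotent $\eta'\in\h_\xi^*$ if $\sigma(\eta)=j\sigma(\eta')$. It is \emph{rigid} if it is not induced for any $H_\xi\neq G$.
\end{definition}

In characteristic zero, rigidity keeps its usual meaning of \cite{LS}. We freely replace $R$ by its integral closure in a finite extension of $K$. A bar now denotes reduction from $R$ to $k$.

Let $\gamma$ be a cocharacter of $T$ and $\g_R=\bigoplus\g_R(i)$ its grading. Suppose that $e\in\g_R(2)$ and $d\gamma(1)$ belong to an $\mathfrak{sl}_2$-triple over $K$, and put $\chi=(e,\cdot)\in\g_R^*$. We say that $e$ is \emph{separable} if
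\begin{equation}\label{sep}
x\mapsto x\cdot\bar\chi\quad\mbox{is injective on }\ \g(<0)=\bigoplus_{i<0}\g(i).
\end{equation}
The form $\bar\chi([x,y])$ pairs $\g(i)$ with $\g(-2-i)$. Under (\ref{sep}), its rank is $2\dim\g(\leqslant-2)+\dim\g(-1)=\dim G_Ke$. Orbit dimension cannot grow under reduction, so
\begin{equation}\label{dim}
\dim\g\cdot\bar\chi=\dim G\bar\chi=\dim G_Ke .
\end{equation}
The element $\bar\chi$ is nilpotent. Taking closures over $R$ of the components of the Springer fibre of $e$, we get $\sigma(e)\subset\sigma(\bar\chi)$, and hence $\sigma(e)=\sigma(\bar\chi)$.

\begin{propn}\label{classif}
Every rigid $\eta\neq0$ is conjugate to $\bar\chi$ for a separable $e$ that is rigid over $K$. If $p$ divides $|P/Q|$, then $e=\sum_{\al\in J}e_\al$ for a set $J$ of simple roots, and one of the following holds:
\begin{enumerate}
\item[a)] $\Phi=D_l$, $p=2$, and $J=\{\varepsilon_{2i-1}-\varepsilon_{2i}:1\leqslant i\leqslant r\}$ with $2r\leqslant l-2$;
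\item[b)] $\Phi=E_6$, $p=3$, and $J\subset D_5$ has type $A_1$ or $3A_1$;
\item[c)] $\Phi=E_7$, $p=2$, and $J\subset E_6$ has type $A_1$, $2A_1$, $A_2+2A_1$ or $2A_2+A_1$.
\end{enumerate}
\end{propn}
\begin{proof}
We use \cite[Proposition 3.2(b)]{L1}. It says that the Springer representations in characteristic $p$ are those of characteristic zero together with all $j\sigma'$, where $\sigma'$ is a characteristic $p$ Springer representation of a proper subsystem $\Psi$. Here $\Psi$ is generated by a part of the extended Dynkin diagram, and $Q/\Z\Psi$ is a finite $p$-group.

Such a $\Psi$ is reached from $\Phi$ in steps, each passing to the roots in the kernel of a non-zero homomorphism from the root lattice to $\F_p$. Applying Lemma \ref{limit} along this chain, we see that $j\sigma'$ belongs to an orbit which is not rigid. Therefore $\sigma(\eta)=\sigma(e)$ for a nilpotent $e$ in characteristic zero. The same theorem of Lusztig shows that
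\begin{itemize}
\item[$(*)$] $\sigma(e)$ is not $j$-induced from a characteristic zero Springer representation of any $\Phi_\xi\neq\Phi$.
\end{itemize}
A proper Levi subsystem of $\Phi$ is a Levi subsystem of some $\Phi_\xi\ne\Phi$. Induction of orbits corresponds to $j$-induction, \cite{LS}, so $(*)$ implies that $e$ is rigid. This rules out type $A$. It remains to find a separable representative of the orbit of $e$, for then $\sigma(\bar\chi)=\sigma(\eta)$.

If $p$ is good, then it does not divide $|P/Q|$, and $\g\simeq\g^*$. For each weighted Dynkin diagram, $\g(2)$ contains an element whose centralizer lies in $\g(\geqslant0)$, \cite{P2}. Any lift of it to $\g_R(2)$ belongs to the dense orbit in $\g_K(2)$ and is separable.

Let $\Phi=D_l$ and $p=2$. The Springer representations are labelled by the pairs of partitions $(a,a')$ of total size $l$ with $a'_i\leqslant a_i$ for all $i$, \cite[3.5]{L1}. Truncated induction from $D_m\times D_{l-m}$ adds the pairs, \cite[6.3]{L2}, and this subsystem is of the form $\Phi_\xi$. The pairs with $a=a'$ belong to very even orbits, which are not rigid. If $a$ has more than one column, we split off the first columns of $a$ and $a'$ and see that $\eta$ is not rigid. Thus $(a,a')=(1^{l-r},1^r)$, and $e$ has Jordan type $(2^{2r},1^{2l-4r})$. Rigidity of $e$ gives $2r\leqslant l-2$.

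Take $e$ as in a). The natural module is $L\oplus V_0\oplus L^*$, in degrees $1,0,-1$, and $e$ is a non-degenerate element of $\g(2)=\wedge^2L$. The form on $\g(-1)=L^*\otimes V_0$ is a tensor product of two non-degenerate forms. Injectivity on $\g(-2)$ is equivalent to surjectivity of $\ad e\colon\g(0)\to\wedge^2L$. The root vectors of $\mathfrak{gl}(L)$ yield all weight spaces of $\wedge^2L$ apart from $ke_\al$, $\al\in J$. Those come from the coroots $\varepsilon_{2i-1}-\varepsilon_l$. So $e$ is separable.

Finally, let $\Phi$ be exceptional and $p$ bad. The non-zero rigid orbits are listed below, see \cite{dGE}. Each of them is dense in the associated variety of a unipotent primitive ideal, with a rational infinitesimal character $\varkappa$ given in the tables of \cite{LMM,MM}. We record the least $q\geqslant1$ such that $q\varkappa\in P$.
\begin{center}
\small
\begin{tabular}{c|p{8.2cm}|l|l}
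$q$&$E_8$&$F_4$&$G_2$\\\hline
1&$A_1$, $2A_1$, $A_2+A_1$, $A_2+2A_1$, $D_4(a_1)+A_1$&$\tilde A_1$, $A_1+\tilde A_1$&\\
2&$3A_1$, $4A_1$, $A_2+3A_1$, $A_3+A_1$, $A_3+2A_1$, $A_3+A_2+A_1$&$A_1$&$\tilde A_1$\\
3&$2A_2+A_1$, $2A_2+2A_1$&$\tilde A_2+A_1$&$A_1$\\
4&$2A_3$, $D_5(a_1)+A_2$&$A_2+\tilde A_1$&\\
5&$A_4+A_3$&&\\
6&$A_5+A_1$&&
\end{tabular}
\end{center}
In $E_6$ the rigid orbits are $A_1$, $3A_1$, $2A_2+A_1$. In $E_7$ they are $A_1$, $2A_1$, $(3A_1)'$, $4A_1$, $A_2+2A_1$, $2A_2+A_1$, $(A_3+A_1)'$. They have the same $q$ as their namesakes in $E_8$.

Suppose that $p$ divides $q$. The reduction $\xi$ of $q\varkappa$ is non-zero, and $\Phi_\xi$ contains all integral roots of $\varkappa$. By Joseph's theorem, \cite{Jo}, the Springer representation of the associated variety of a primitive ideal is $j$-induced from its Goldie rank representation of the integral Weyl group. The set of Goldie rank representations depends only on that group. Applying the theorem to $\Phi$ and to $\Phi_\xi$, we contradict $(*)$. Hence $p$ does not divide $q$, which gives the lists in b) and c). We check in the Appendix that every orbit in the table has a separable representative when $p\nmid q$.
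\end{proof}

\section{Small modules: the rigid case}
Let $\eta=\bar\chi$ be as in Proposition \ref{classif} and $d=d(\eta)$. The form $\chi([x,y])$ is unimodular on $\g_R(-1)$. Choose a Lagrangian direct summand $\ell\subset\g_R(-1)$ that is stable under the subtorus of $T$ centralizing $e$. The subalgebra $\fa=\ell\oplus\g_R(\leqslant-2)$ has rank $d$. It is the Lie algebra of a smooth unipotent subgroup $M\subset G_R$, which is isomorphic to an affine space and fixes $\chi|_\fa$. Following \cite{GG,GT}, put $U_R=U(\g_R)$ and
$$
\Qc=U_R\Big/\sum_{x\in\fa}U_R\,(x-\chi(x)),\qquad\Wc=\Qc^M .
$$
As $\Qc$ is torsion-free, $\Wc$ coincides with the algebra of $\ad\fa$-invariants. It acts on $\Qc$ on the right, and $\Wc\otimes K$ is the finite $W$-algebra of $e$.

We use the Kazhdan filtration $F$, which places $\g_R(i)$ in degree $i+2$. Then $\gr\Qc=R[\chi+\fa^\perp]$. The grading comes from the action $\psi\mapsto c^2\gamma(c)^{-1}\psi$ of the multiplicative group, which contracts $\chi+\fa^\perp$ to $\chi$. By (\ref{sep}), $\fa\cdot\chi$ is a direct summand of rank $d$ in $\fa^\perp$. Choose a graded complement $\mathfrak v$ to it and put $\Sc=\chi+\mathfrak v$.

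\begin{lemma}\label{slice}
The action map $M\times\Sc\to\chi+\fa^\perp$ is an isomorphism over $R$. Furthermore, $\gr\Wc=R[\Sc]$, and lifts of a homogeneous basis of $R[M]$ form a basis of $\Qc$ over $\Wc$.
\end{lemma}
\begin{proof}
The argument of \cite{GG} applies. Conjugation by $\gamma(c)^{-1}$ contracts $M$, so the action map gives a homomorphism of positively graded polynomial rings. It is bijective on the cotangent spaces at the origin, hence bijective. The Hochschild complex of the $M$-module $\Qc$ has an exhaustive filtration bounded below. Its associated graded complex is that of $R[M]\otimes R[\Sc]$, whose only cohomology is $R[\Sc]$ in degree zero. The remaining statements follow.
\end{proof}

\begin{lemma}\label{isolated}
If $s\in\Sc(k)$ and $\dim Gs\leqslant2d$, then $s=\eta$.
\end{lemma}
\begin{proof}
The contraction shows that $\eta$ is in the closure of $k^\times Gs$. So $\dim Gs=2d$. Conjugate $s$ to $\xi+\eta'$ as in Lemma \ref{jordan}. By Lemma \ref{limit} a), $\eta$ is induced from $\eta'$. As $\eta$ is rigid, $H_\xi=G$, that is, $\xi=0$ and $s$ is nilpotent. Nilpotent orbits are stable under dilations, being finite in number. Therefore $\eta\in\overline{Gs}$, and $s\in G\eta$.

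By (\ref{dim}), the tangent space to $G\eta$ at $\eta$ is the symplectic space $\g\cdot\eta$. Over $k$, its intersection with $\fa^\perp$ is the Lagrangian subspace $\fa\cdot\eta$. Hence $\eta$ is an isolated point of $\Sc(k)\cap G\eta$. This intersection is contracted to $\eta$, so it has no other points.
\end{proof}

Every finite $W$-algebra in characteristic zero has a one-dimensional representation, \cite{Lo,GRU,P5}. Enlarging $K$, we fix a homomorphism $\pi\colon\Wc\to K$. Put $N_K=\Qc\otimes_\Wc K$, let $v$ be its generator $1\otimes1$, and let $I\subset U(\g_K)$ be its annihilator. The associated variety of $I$ is the closure of $G_Ke$, \cite[Theorem 3.1]{P3}. So $U(\g_K)/I$ has Gelfand--Kirillov dimension $2d$.

Let $U'\subset U(\g_K)$ be the $R$-algebra generated by a lattice in $\g_K$. The words of length at most $j$ in the generators span a free $R$-module of rank $O(j^{2d})$ in $U(\g_K)/I$. It follows that
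\begin{equation}\label{growth}
\operatorname{GKdim}\ \bigl(U'/(I\cap U')\bigr)\otimes_Rk\leqslant2d .
\end{equation}

\begin{lemma}\label{integral}
The homomorphism $\pi$ takes values in $R$.
\end{lemma}
\begin{proof}
Let $\Theta_j\in F_{n_j}\Wc$ lift homogeneous coordinates on $\Sc$, of degrees $n_j>0$. Suppose that some $\pi(\Theta_j)$ is not in $R$. After extending $K$, we can find a non-zero $\hbar$ in the maximal ideal of $R$ such that all $\hbar^{n_j}\pi(\Theta_j)$ lie in $R$ and one of them is a unit. Their reductions are the coordinates of a point $s\in\Sc(k)$ distinct from $\eta$.

Put $\Qc'=\sum\hbar^iF_i\Qc$ and $\Wc'=\sum\hbar^iF_i\Wc$. Let $U'$ be generated by the lattice
$$
\bigoplus\hbar^{i+2}\g_R(i)=\hbar^2\gamma(\hbar)\g_R .
$$
It acts on $\Qc'$, and $U'\otimes k=k[\g^*]$. The reductions of $\Qc'$ and $\Wc'$ are $k[\eta+\fa^\perp]$ and $k[\Sc]$. By the choice of $\hbar$, we have $\pi(\Wc')\subset R$. By Lemma \ref{slice}, $\Qc'\otimes_{\Wc'}R$ is a $U'$-stable lattice in $N_K$. Its reduction is the coordinate ring of $Ms$.

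Therefore the image of $I\cap U'$ in $k[\g^*]$ vanishes at $s$. The group $\gamma(\hbar)G(R)\gamma(\hbar)^{-1}$ preserves $I\cap U'$, so this image is a $G(k)$-stable ideal. Now (\ref{growth}) gives $\dim Gs\leqslant2d$, in contradiction with Lemma \ref{isolated}.
\end{proof}

Thus $N=\Qc\otimes_\Wc R=U_Rv$ is a free lattice in $N_K$, with $\gr N=R[M\chi]\simeq R[M]$. The group $M$ acts on it by $g(uv)=(\mathrm{Ad}_gu)v$. The $M$-invariants of $N_K$ and of $\bar N=N\otimes k$ are spanned by $v$.

The centre of $U(\g_K)$ acts on $N_K$ through $\pi$. By \cite{BB}, the corresponding central quotient of $U(\g_K)$ is the algebra $A_\la$ over $K$ for some $\la\in P\otimes K$, after a finite extension of $K$.

\begin{lemma}\label{stable}
The weight $\la$ belongs to $P\otimes R$, and $\bar N$ is an $A_{\bar\la}$-module.
\end{lemma}
\begin{proof}
Let $A\subset U(\g_K)/I$ be a $G(R)$-stable subalgebra which contains the image of $U_R$ and is a finite left $U_R$-module. We claim that $A$ preserves $N$. Put $N'=Av$. Then $N\subset N'$, and $\varpi^aN'\subset N$ for a uniformizer $\varpi$ and some $a\geqslant0$, which we take minimal. The image of $\varpi^aN'$ in $\bar N$ is a non-zero $M$-stable $\g$-submodule. As $M$ is unipotent, this submodule contains $v$, so it is all of $\bar N$. Thus $N=\varpi^aN'+\varpi N$. Iterating this equality and using $\varpi^aN\subset\varpi^aN'$, we get $N=\varpi^aN'$. This proves the claim.

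Let $\tilde A$ be the algebra of global twisted differential operators over $\Lambda=\Sym(\ft_R)$ with the tautological twist. It is finite over $U_R$. Indeed, $\gr\tilde A$ embeds in the ring of functions on $G_R\times_{B_R}\n_R^\perp$, which is proper over $\g_R^*$. Apply the claim to the image of $\tilde A$ under the specialization at $\la$. The scalars $\la(\ft_R)$ preserve $N$, so $\la\in P\otimes R$. The algebra $A_\la$ over $R$ is finite over $U_R$ for the same reason, and it preserves $N$ too. Its reduction is $A_{\bar\la}$, by Proposition \ref{vanish}.
\end{proof}

\begin{lemma}\label{centre}
The Lie algebra $\mathfrak z\subset\ft$ of the scheme-theoretic centre of $G$ annihilates $\bar N$.
\end{lemma}
\begin{proof}
If $\mathfrak z\neq0$, we are in one of the cases a)--c) of Proposition \ref{classif}. There $\mathfrak z$ is spanned by the reductions of cocharacters $p\nu$, where $\nu$ is a minuscule coweight orthogonal to $J$. Namely, $\nu=\varepsilon_l$ in a), along with $\nu=\frac12\sum\varepsilon_i$ for even $l$; in b) and c), $\nu$ is the fundamental coweight orthogonal to $D_5$ and $E_6$, respectively. The element $p\nu$ belongs to the centralizer $\mathfrak q\subset\g_K$ of the $\mathfrak{sl}_2$-triple. This centralizer is semisimple. It has type $C_rD_{l-2r}$ in a), type $A_5$ or $A_2A_1$ in b), and type $D_6$, $B_4A_1$, $A_1^3$ or $A_1^2$ in c).

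Consider the subspace of $N_K$ on which $\g_K(\leqslant-2)$ acts by $\chi$. It is stable under $\mathfrak q$ and is a module over the Weyl algebra of $\g_K(-1)$. The action of $\ell$ on it is locally nilpotent, with invariants $Kv$. So it is the Fock module. The action of $\mathfrak q$ differs from the oscillator representation by a character, which must be zero. Hence $p\nu$ acts on $v$ by $\pm\frac p2\tr_\ell(\ad\nu)$. As $v$ generates $\bar N$, we only need this number to vanish in $k$.

That is clear for $p=3$. For $p=2$, let $\g_1$ be the $1$-eigenspace of $\ad\nu$ over $K$. Since $\ell$ is Lagrangian, $\tr_\ell(\ad\nu)$ has the parity of $\dim(\g_1\cap\g_K(-1))$. This is the number of Jordan blocks of even size of $e$ on $\g_1$. In a), $\g_1$ is the vector representation of $D_{l-1}$ or $\wedge^2K^l$, and the number is $2r$ or $r(l-2r)$, the latter with $l$ even. In c), $\g_1$ is the $27$-dimensional representation of $E_6$. The Jordan types are
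$$
(2^6,1^{15}),\qquad(3,2^8,1^8),\qquad(4^2,3^3,2^4,1^2),\qquad(5,4^2,3^3,2^2,1).
$$
The number is even in all cases.
\end{proof}

\begin{propn}\label{rigidcase}
There are $\la_0\in Q$ and a small $A_{\la_0}$-module with $p$-character $\eta$.
\end{propn}
\begin{proof}
Choose homogeneous $x_1,\ldots,x_d\in\g$ which restrict to coordinates on $M\eta\simeq\mathbb A^d$. The Kazhdan symbol of $z_{x_i}$ is $x_i^p$, and $\gr\bar N=k[x_1,\ldots,x_d]$. So $\bar N$ is free of rank $p^d$ over $k[z_{x_1},\ldots,z_{x_d}]$. Therefore
$$
E=\bar N\Big/\sum z_{x_i}\bar N
$$
is an $A_{\bar\la}$-module of dimension $p^d$.

Let $s$ be the $p$-character of one of its composition factors. It belongs to the support of the finite $Z$-module $(U_R/(I\cap U_R))\otimes k$. This support is $G$-stable, so $\dim Gs\leqslant2d$ by (\ref{growth}). For $x\in\g(\leqslant-2)$ we have $x^{[p]}\in\g(\leqslant-4)$ and $z_xv=\eta(x)^pv$. Thus $s$ agrees with $\eta$ on $\g(\leqslant-2)$. The form $\eta([x,y])$ is non-degenerate on $\g(-1)$. Hence an element of the unipotent group with Lie algebra $\g(<0)$ moves $s$ into $\eta+\fa^\perp$. By Lemmas \ref{slice} and \ref{isolated}, $s\in G\eta$. Twisting the composition factors by suitable elements of $G$ and taking their direct sum, we obtain a small module with $p$-character $\eta$.

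Since $\eta$ is nilpotent, $\wp(\bar\la)=0$, that is, $\bar\la\in P\otimes\F_p$. The subalgebra $\mathfrak z$ is contained in every $\fb_y$ and acts through $\bar\la$. By Lemma \ref{centre}, $\bar\la$ belongs to the annihilator of $\mathfrak z$, which is spanned by the roots. So $\bar\la$ is the image of some $\la_0\in Q$.
\end{proof}

\section{Small modules: general case}
We return to an arbitrary connected reductive group. Let $H=H_\xi$ and let $\eta'\in\h^*$ be nilpotent. Suppose that $A^Y_{\la_0}$ has a small module with $p$-character $\eta'$, for some $\la_0\in\Z\Phi_\xi$. Put $\la=\la_0+\mu\in Q$ with $\mu$ from Lemma \ref{parity}. Then $\la+(p-1)\rho_\m$ and $\la_0$ agree modulo $p$ on the coroots of $H$. Proposition \ref{induction} gives, for each $c\in k$,
\begin{equation}\label{family}
\mbox{an $A_{\la+c\xi}$-module of dimension }p^{\,n+d_H(\eta')}\mbox{ with $p$-character }\wp(c\xi)+\eta'.
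\end{equation}

\begin{propn}\label{nilpotent}
For every nilpotent $\eta\in\g^*$ there are $\la\in Q$ and a small $A_\la$-module with $p$-character $\eta$.
\end{propn}
\begin{proof}
We use induction on the number of roots. The statement depends only on $G_{sc}$, and for a product of groups one can take the tensor product of modules. So let $G$ be simple and simply connected. For $\eta=0$ take $\la=0$ and the module $\Gamma(\B,\Oc)=k$. The other rigid elements are covered by Proposition \ref{rigidcase}.

Suppose that $\eta$ is induced from $\eta'\in\h_\xi^*$ with $H_\xi\neq G$. The induction assumption provides the modules (\ref{family}). Put $c=s^p$ and $\zeta(s)=\wp(s^p\xi)$. Then $\zeta$ is a morphism $\mathbb A^1\to\fc$, and
$$
\zeta(s)(h_\al)=s^p\xi(h_\al)-s\,\xi(h_\al)^{1/p}.
$$
So it satisfies the hypothesis of Lemma \ref{limit} b). Apply Lemma \ref{closed} to the algebra $A_{\la+s^p\xi}$ over $Z[s]$. The pairs $(\chi,s)$ over which it has a module of dimension $p^{n+d_H(\eta')}=p^{d(\eta)}$ form a closed $G$-stable set. By Lemma \ref{limit} b), this set contains a point $(\eta_1,0)$ with $\sigma(\eta_1)=j\sigma(\eta')=\sigma(\eta)$. The element $\eta_1$ is conjugate to $\eta$, and the fibre of the algebra at $s=0$ is $A_\la$.
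\end{proof}

\begin{thm}\label{main}
Let $G$ be a connected reductive group over an algebraically closed field of non-special characteristic $p>0$. For every $\chi\in\g^*$, the algebra $U_\chi(\g)$ has a module of dimension $p^{\frac12\dim G\chi}$.
\end{thm}
\begin{proof}
By Lemma \ref{jordan}, we may assume that $\chi=\zeta+\eta'$ with $\zeta\in\ft^*$ and nilpotent $\eta'\in\h_\zeta^*$. The subspace $\fc$ attached to $\zeta$ is defined over $\F_p$, so $\wp$ maps it onto itself. Choose $\xi\in\fc$ with $\wp(\xi)=\zeta$. If $\xi(h_\al)=0$, then $\zeta(h_\al)=0$; hence $H_\xi=H_\zeta$. Apply Proposition \ref{nilpotent} to this subgroup and $\eta'$, and take $c=1$ in (\ref{family}). The resulting module has $p$-character $\chi$. Its dimension is $p^{d(\chi)}$, by Lemma \ref{jordan}. It remains to restrict it to $U(\g)$.
\end{proof}

In particular, every $U_\chi(\g)$ has a simple module of dimension at most $p^{d(\chi)}$. For special $p$, the isomorphisms (\ref{dual}) fail and the subsystems $\Phi_\xi$ need not be closed, so the proof does not apply as it stands.

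\section{Appendix}
Here we verify (\ref{sep}) for the orbits in the table of Section \ref{secRigid}, when $p$ is bad and $p\nmid q$. Adjoint Jordan blocks of all nilpotent elements are tabulated in \cite{St}; the cases we need can be done by hand.

Begin with $E_8$, where $\g_R\simeq\g_R^*$. If $\ad e$ has the same number of Jordan blocks over $k$ and $K$ on a graded direct summand of $\g_R$, then its kernel there commutes with reduction. So the kernel lies in non-negative degrees, as (\ref{sep}) requires. Write $J_a$ for a nilpotent block of size $a$. In any characteristic, $J_a\otimes J_b$ has $\min(a,b)$ blocks. The product $J_a\otimes J_2$ is $J_{a+1}\oplus J_{a-1}$ if $p\nmid a$, and $J_a\oplus J_a$ otherwise. We place $e$ in a subsystem subalgebra $\h$ of maximal rank. A classical factor of $\h$ for which $p$ is very good is a direct summand of $V\otimes V^*$, where $V$ is its natural module. Such factors need no further check.

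\medskip\noindent\emph{The subsystem $A_4\times A_4$.} Apart from $D_4(a_1)+A_1$, $D_5(a_1)+A_2$ and $A_5+A_1$, every label in the table is a proper subdiagram of $A_4\times A_4$. Such subdiagrams generate Levi subsystems, and we take $e$ to be the sum of their simple root vectors. The complement to $\h$ is the sum of $V'\otimes\wedge^2V$, $V^*\otimes\wedge^2V'$ and their duals, where $V,V'$ are the natural modules. The Jordan type on $\wedge^2V$ is as follows.
\begin{center}
\small
\begin{tabular}{c|cccccc}
$V$&$2,1^3$&$2^2,1$&$3,1^2$&$3,2$&$4,1$&$5$\\\hline
generic $p$&$2^3,1^4$&$3,2^2,1^3$&$3^3,1$&$4,3,2,1$&$5,4,1$&$7,3$\\
exceptional $p$&&$2$&&$3$&$2$&$5$\\
type at that $p$&&$2^4,1^2$&&$3^3,1$&$4,3^2$&$5^2$
\end{tabular}
\end{center}
Hence the number of blocks on $V'\otimes\wedge^2V$ changes only in the following cases:
\begin{itemize}
\item $p=2$, $V$ has type $(2^2,1)$, and $V'$ has a block of size $2$;
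\item $p=2$, $V$ has type $(4,1)$, and $V'$ has a block of size $2$, $3$ or $4$;
\item $p=3$, $V$ has type $(3,2)$, and $V'$ has a block of size $3$;
\item $p=5$, $V$ has type $(5)$, and $V'$ has a block of size at least $4$.
\end{itemize}
For every rigid orbit arising here, $p$ divides $q$. It remains to consider $\h$ itself at $p=5$. The operator $\ad e$ is injective in negative degrees on $\mathfrak{sl}_5\oplus\mathfrak{sl}_5$, and the kernel of the map from this algebra to $\h$ consists of scalar matrices. As $A_4+A_3$ is excluded, all blocks of $e$ on $V$ and $V'$ have size less than $5$. Taking the trace on a block shows that $[e,x]$ is never a non-zero scalar. So injectivity holds on $\h$ as well.

\medskip\noindent\emph{The orbits $D_4(a_1)+A_1$ and $D_5(a_1)+A_2$ at $p=3,5$.} Take $\h=\mathfrak{so}_{10}\oplus\mathfrak{sl}_4$. The complement is the sum of $10\otimes6$, $16\otimes4$ and the dual of the latter. The first component of $e$ is regular in $\mathfrak{so}_5\oplus\mathfrak{so}_3$, respectively in $\mathfrak{so}_7\oplus\mathfrak{so}_3$. It acts on the half-spin module as $(J_4\otimes J_2)^{\oplus2}$, respectively as $(J_7\oplus J_1)\otimes J_2$. The second component has type $(2,1^2)$, respectively $(3,1)$. The Jordan types on all four tensor factors are the same as in characteristic zero.

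\medskip\noindent\emph{The orbit $D_4(a_1)+A_1$ at $p=2$.} Over $K$, a regular nilpotent element of $3A_2\subset E_6$ has type $D_4(a_1)$, \cite{Dy}. So we can take $e$ regular in $3A_2+A_1\subset4A_2$. The complement to $\mathfrak{sl}_3^{\oplus4}$ is a sum of modules of the form $J_3\otimes J_3\otimes V$ with $\dim V=3$. The type of $J_3\otimes J_3$ is $(5,3,1)$ over $K$ and $(4,4,1)$ over $k$. In both cases, its product with $J_1$, $J_2$, $J_3$ has $3$, $5$, $7$ blocks.

\medskip\noindent\emph{The orbit $A_5+A_1$ at $p=5$.} Take $\h=\mathfrak{sl}_6\oplus\mathfrak{sl}_3\oplus\mathfrak{sl}_2$ and $e=(J_6,J_2\oplus J_1,0)$. The complement is the sum of $\wedge^36\otimes2$, $\wedge^26\otimes3$, $6\otimes3\otimes2$ and the duals of the last two. It is enough to show that $\wedge^2J_6$ keeps its type $(9,5,1)$ and that $\wedge^3J_6$ keeps three blocks. On these modules $e$ acts by the Pieri rule. On $\wedge^2J_6$, the determinants of $e^8,e^6,e^4,e^2$ between opposite degrees are $14,14,3,3$, up to sign. On $\wedge^3J_6$, the map $e$ is split injective over $\Z$ in degrees below $-1$ and has determinant $\pm2$ in degree $-1$. These numbers are prime to $5$.

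\medskip\noindent\emph{The other types.} Embed $\g$ in $\mathfrak e_8$, as the derived algebra of a Levi subgroup or by folding $D_4$ or $E_6$. Take $e$ to be a sum of simple root vectors, with $J$ as in Proposition \ref{classif} in the cases b) and c). Orbits of $E_6$ and $E_7$ go to their namesakes. The orbit $A_1$ of $G_2$ goes to $A_1$. The orbits $A_1$, $\tilde A_1$, $A_1+\tilde A_1$, $A_2+\tilde A_1$ of $F_4$ go to $A_1$, $2A_1$, $3A_1$, $A_2+2A_1$. Levi subsystems of the same type are conjugate in $E_8$, so $\ad e$ is injective on $\mathfrak e_8(<0)$ by the above. This gives (\ref{sep}) whenever the invariant form on $\g$ is non-degenerate.

The cases left are b) and c). There $J$ lies in a subdiagram whose Cartan determinant is prime to $p$, so $J$ is linearly independent on $\ft$. Thus the Cartan subalgebra of $\mathfrak e_8$ is the sum of $\ft$ and a subspace centralizing $e$. If $x\in\g(<0)$ and $(e,[x,\g])=0$, it follows that $(e,[x,\mathfrak e_8])=0$. Hence $[e,x]=0$ and $x=0$.

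\end{document}
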